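\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Oct}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nalt}{N_{alt}}

\begin{document}

\title[Co-Moufang deformations: a short proof]{Co-Moufang deformations of the enveloping algebra of the traceless octonions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working in a convolution algebra, we give a short proof of a theorem of P\'erez-Izquierdo and Shestakov: in characteristic zero, the left and right co-Moufang identities force a bialgebra deformation of the universal enveloping algebra of the traceless octonions to be cocommutative and coassociative. We also show that either identity alone is enough.
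\end{abstract}
\maketitle

\section{Introduction}
\begin{center}
\emph{We work over an arbitrary field $k$ of characteristic zero.}
\end{center}

The octonions of norm one form a Moufang loop, whose infinitesimal counterpart is the Malcev algebra of traceless octonions. Over $k$, let $\Oct$ be the Cayley--Dickson algebra with non-zero parameters $\alpha,\beta,\gamma$, and let $\M=\M(\alpha,\beta,\gamma)$ be its subspace of traceless elements, with the bracket $[x,y]=xy-yx$. Apart from Lie algebras, these are the only finite-dimensional central simple Malcev algebras \cite{Ku}. It is therefore natural to ask whether they can be quantized as simple Lie algebras can.

The object to be deformed was constructed by P\'erez-Izquierdo and Shestakov \cite{PS04}. In an algebra $A$ write $(x,y,z)=(xy)z-x(yz)$, and let $\Nalt(A)$ be the set of all $a$ with $(a,x,y)=-(x,a,y)=(x,y,a)$ for every $x,y\in A$. Each Malcev algebra $\m$ has a universal enveloping algebra $U=U(\m)$, which is the usual one when $\m$ is a Lie algebra. We use the following facts from \cite{PS04}.
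\begin{itemize}
\item[(U1)] $U$ is generated, as a unital algebra, by $\m\subseteq\Nalt(U)$, and its commutator extends the bracket of $\m$.
\item[(U2)] $U$ has a coassociative, cocommutative coproduct $\Delta$ with counit $\epsilon$. Both are homomorphisms of unital algebras, and $\Delta(a)=a\otimes1+1\otimes a$ for $a\in\m$.
\item[(U3)] Every $a\in\m$ generates an associative subalgebra, and the powers $a^r$ ($a\in\m$, $r\ge0$) span $U$, by the Poincar\'e--Birkhoff--Witt theorem.
\end{itemize}

A \emph{bialgebra deformation} of $U$ is the module $U_h=U[[h]]$ with a product $\bullet$ and a coproduct $\Delta_h(x)=\sum x_{[1]}\otimes x_{[2]}$ that reduce to those of $U$ modulo $h$, such that $1$ is a unit, $\epsilon$ is a counit, and $\Delta_h,\epsilon$ are homomorphisms of unital algebras. All maps here are $k[[h]]$-linear and tensor products are completed, so that $U_h^{\otimes r}=U^{\otimes r}[[h]]$. Neither associativity nor coassociativity is required. The \emph{left} and \emph{right co-Moufang identities}, which appear in the work of Klim and Majid on the seven-sphere \cite{KM}, are
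\begin{align*}
\sum x_{[1]}\bullet x_{[2][2][1]}\otimes x_{[2][1]}\otimes x_{[2][2][2]}
 &=\sum x_{[1][1][1]}\bullet x_{[1][2]}\otimes x_{[1][1][2]}\otimes x_{[2]},\\
\sum x_{[1]}\otimes x_{[2][2][1]}\otimes x_{[2][1]}\bullet x_{[2][2][2]}
 &=\sum x_{[1][1][1]}\otimes x_{[1][2]}\otimes x_{[1][1][2]}\bullet x_{[2]}.
\end{align*}

Madariaga and P\'erez-Izquierdo \cite{MP} showed that coassociative deformations of $U(\M)$ are cocommutative. P\'erez-Izquierdo and Shestakov \cite{PS15} then obtained both coassociativity and cocommutativity from the two co-Moufang identities; see also the survey \cite{MPS}. Their proof, the only one known to us, consists of long computations with diagrams and relies on \cite{MP} for the step that involves the octonions. For a different kind of deformation attached to the seven-sphere, see the twists recently constructed in \cite{GR}.

We replace the diagrams by the convolution algebra
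\[
\A=\Hom_{k[[h]]}(U_h,U_h^{\otimes3}),\qquad (FG)(x)=\sum F(x_{[1]})\bullet G(x_{[2]}).
\]
This is a non-associative algebra with unit $x\mapsto\epsilon(x)\,1\otimes1\otimes1$. It contains the maps
\[
X(x)=x\otimes1\otimes1,\qquad Y(x)=1\otimes x\otimes1,\qquad Z(x)=1\otimes1\otimes x.
\]
Expanding the products shows that the left and right co-Moufang identities are, respectively,
\begin{equation}\label{eq:moufang}
X(Y(XZ))=((XY)X)Z\qquad\text{and}\qquad X(Z(YZ))=((XZ)Y)Z.
\end{equation}
In the same way, $[X,Y](x)=(\Delta_h-\Delta_h^{\rm op})(x)\otimes1$, and $(X,Y,Z)$ is the coassociator of $\Delta_h$. This is the familiar device of testing an identity on generic points; compare the treatment of identities of formal loops in \cite{MoP}.

The theorem of \cite{PS15} is Theorem~\ref{thm:main} below. Its proof has three steps. First, the identity $[X^2,Y]=X[X,Y]+[X,Y]X$, well known in alternative algebras, shows that the leading term of $\Delta_h-\Delta_h^{\rm op}$ maps $\M$ to $\M\wedge\M$. Second, comparing one coefficient in the standard basis of $\Oct$ shows that this term is zero. Third, cocommutativity gives $(X^2,Y,Z)=X\cdot(X,Z,Y)$, which rules out a leading term of the coassociator. The second step takes the place of the appeal to \cite{MP}, and the third takes the place of Lemmas 3.1--3.4 and the proof of Theorem 3.5 of \cite{PS15}. Only (U1)--(U3) and the multiplication table of $\Oct$ are taken as known. After the main proof we show that one co-Moufang identity suffices, and we extend the coassociativity theorem of \cite{PS15} for central simple Lie algebras to all perfect Lie algebras.

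The use of leading terms and of the eigenvalues of the operator $Q$ below comes from \cite{PS15}, and our first step is a condensed form of a computation made there. We have not been able to compare the second step with the text of \cite{MP}, and we claim no priority for it.

\section{Cocommutativity}
Unless stated otherwise, $\m$ is any Malcev algebra and $U_h$ is a bialgebra deformation of $U=U(\m)$. The equalities \eqref{eq:moufang} concern three particular elements of $\A$, so substitutions in them need to be justified.

\begin{lemma}\label{lem:basic}
The left co-Moufang identity implies
\[
X(XY)=X^2Y,\qquad X(YX)=(XY)X,\qquad X(X(YZ))=X^2(YZ),
\]
and the right one implies $(YX)X=YX^2$.
\end{lemma}
\begin{proof}
If $\theta$ is an endomorphism of the unital algebra $U_h^{\otimes3}$, then $F\mapsto\theta\circ F$ is an endomorphism of $\A$. By permuting the tensor factors we may thus permute $X,Y,Z$, and by applying $x\mapsto\epsilon(x)1$ to one factor we may replace the corresponding letter by the unit. These substitutions in \eqref{eq:moufang} give the three identities in two letters. Finally, $\theta(x\otimes y\otimes z)=\epsilon(z)\,x\otimes\Delta_h(y)$ fixes $X$ and sends $Y$ to $YZ$, so it turns the first identity into the third.
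\end{proof}

A non-zero map $F\colon U_h\to U_h^{\otimes r}$ restricts on $U$ to $h^nd+O(h^{n+1})$ for a unique $n$ and a unique non-zero linear map $d\colon U\to U^{\otimes r}$. We call $n$ the \emph{order} and $d$ the \emph{leading term} of $F$.

\begin{lemma}\label{lem:leading}
Let $\varphi\neq\psi$ be homomorphisms of unital algebras $U_h\to U_h^{\otimes r}$ with the same reduction $\varphi_0$ modulo $h$. The leading term $d$ of $\varphi-\psi$ satisfies
\[
d(1)=0,\qquad d(xy)=d(x)\varphi_0(y)+\varphi_0(x)d(y),\qquad d(\m)\ne0.
\]
\end{lemma}
\begin{proof}
The first claim is clear. For the second, take the lowest coefficient in
\[
(\varphi-\psi)(x\bullet y)=(\varphi-\psi)(x)\bullet\varphi(y)+\psi(x)\bullet(\varphi-\psi)(y).
\]
The third follows because $d\neq0$ and $\m$ generates $U$.
\end{proof}

Let $Q\colon U\to U$ be the coproduct followed by the product. The binomial formula gives $Q(a^r)=2^ra^r$ for $a\in\m$. By (U3),
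\begin{equation}\label{eq:Q}
U=\bigoplus_{r\ge0}V_r,\qquad Q|_{V_r}=2^r\Id,\qquad V_0=k1,\quad V_1=\m,
\end{equation}
where $V_r$ is the span of the $r$th powers of elements of $\m$. For an operator $P$ we write $P_i$ for its action on the $i$th factor of a tensor product, and $\tau_{ij}$ exchanges the $i$th and $j$th factors. The skew-symmetric tensors in $V\otimes V$ are denoted by $V\wedge V$.

Two rules let us evaluate identities of $\A$. With $\widetilde Q(x)=\sum x_{[1]}\bullet x_{[2]}$, which reduces to $Q$ modulo $h$, we have $X^2=X\circ\widetilde Q$, and so
\begin{equation}\label{eq:square}
[X^2,Y]=\widetilde Q_1\circ[X,Y],\qquad (X^2,Y,Z)=\widetilde Q_1\circ(X,Y,Z).
\end{equation}
If $F\in h^n\A$, $F(1)=0$ and $a\in\m$, then $\Delta_h(a)\equiv a\otimes1+1\otimes a\pmod h$ gives
\begin{equation}\label{eq:primitive}
(XF)(a)\equiv F(a)\equiv(FX)(a)\pmod{h^{n+1}}.
\end{equation}

The octonions enter through their Cayley--Dickson basis $\{e_i\}$, indexed by $i\in\mathbb F_2^3$. Here $e_0=1$, the other seven elements span $\M$, and
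\begin{itemize}
\item $[e_i,e_j]\in ke_{i+j}$ is non-zero exactly when $i,j$ are linearly independent;
\item $(e_i,e_j,e_l)\in ke_{i+j+l}$ is non-zero exactly when $i,j,l$ are linearly independent.
\end{itemize}
See \cite{AM} for the classical octonions; the general case reduces to that one by extending scalars and rescaling the basis. The associator of $a,b,c\in\M$ is the same in $U(\M)$ as in $\Oct$. Indeed, in any algebra $[[a,b],c]+[[b,c],a]+[[c,a],b]$ is the alternating sum of the six associators of $a,b,c$, so in both algebras it equals $6(a,b,c)$.

\begin{lemma}\label{lem:octonions}
Let $U=U(\M)$, and let $\delta\colon U\to U\otimes U$ be a linear map with $\delta(xy)=\delta(x)\Delta(y)+\Delta(x)\delta(y)$. If $a\in\M$ and $\delta(a)\in\M\wedge\M$, then $\delta(a)=0$.
\end{lemma}
\begin{proof}
Write $t=\delta(a)=\sum_{p,q\neq0}t_{pq}\,e_p\otimes e_q$. Take $b,c\in\M$ and apply $\delta$ to the relation $(a,b^2,c)+(b^2,a,c)=0$. Each associator gives three terms, with $\delta$ in one argument and $\Delta$ in the other two. Since $a\otimes1$ and $1\otimes a$ lie in $\Nalt(U\otimes U)$, the terms containing $\Delta(a)$ cancel in pairs, leaving
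\[
(t,\Delta(b^2),\Delta(c))+(\Delta(b^2),t,\Delta(c))=0.
\]
For $u,v\in\M$ and $y,z\in U$, (U1) gives
\[
(u\otimes v,\,y\otimes z,\,\Delta(c))+(y\otimes z,\,u\otimes v,\,\Delta(c))
=(u,y,c)\otimes[v,z]+[u,y]\otimes(v,z,c),
\]
which is zero if $y=1$ or $z=1$. As $\Delta(b^2)=b^2\otimes1+2b\otimes b+1\otimes b^2$, we obtain
\[
\sum_{p,q\ne0}t_{pq}\,(e_p,b,c)\otimes[e_q,b]+\sum_{p,q\ne0}t_{pq}\,[e_p,b]\otimes(e_q,b,c)=0.
\]
Given distinct non-zero $i,j$, complete them to a basis $i,j,l$ of $\mathbb F_2^3$. Put $b=e_l$, $c=e_j$, and consider the coefficient of $e_{i+j+l}\otimes e_{j+l}$. In the first sum only $(p,q)=(i,j)$ contributes, and it gives $t_{ij}$ times a non-zero scalar. A contribution from the second sum would need $q=0$. Hence $t_{ij}=0$. The coefficients $t_{ii}$ vanish by skew-symmetry.
\end{proof}

\begin{theorem}\label{thm:cocommutative}
If a bialgebra deformation of $U(\M)$ satisfies both co-Moufang identities, then $\Delta_h=\Delta_h^{\rm op}$.
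\end{theorem}
\begin{proof}
Otherwise $\Delta_h-\Delta_h^{\rm op}$ has an order $n$ and a leading term $\delta$, to which Lemma~\ref{lem:leading} applies with $\varphi_0=\Delta$. By Lemma~\ref{lem:basic},
\[
[X^2,Y]=X(XY)-X(YX)+(XY)X-(YX)X=X[X,Y]+[X,Y]X.
\]
Evaluate at $a\in\M$ and take the coefficient of $h^n$. By \eqref{eq:square} and \eqref{eq:primitive} we get $Q_1\delta(a)=2\delta(a)$, so $\delta(a)\in\M\otimes U$ by \eqref{eq:Q}. Being skew-symmetric, $\delta(a)$ lies in $\M\wedge\M$. Lemma~\ref{lem:octonions} now gives $\delta(\M)=0$, contrary to Lemma~\ref{lem:leading}.
\end{proof}

\section{Coassociativity}
Put $C_h=(X,Y,Z)=(\Delta_h\otimes\Id)\Delta_h-(\Id\otimes\Delta_h)\Delta_h$. Whenever $C_h\ne0$, we denote its order by $n$ and its leading term by $C$. Lemma~\ref{lem:leading} applies to $C$, with $\varphi_0=\Delta^{(2)}:=(\Delta\otimes\Id)\Delta$.

\begin{lemma}\label{lem:coassociative}
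For every Malcev algebra $\m$, a cocommutative bialgebra deformation of $U(\m)$ that satisfies the left co-Moufang identity is coassociative.
\end{lemma}
\begin{proof}
By cocommutativity, two elements of $\A$ commute if their values occupy disjoint sets of tensor factors. Lemma~\ref{lem:basic} therefore gives $X^2Y=X(XY)=X(YX)=(XY)X$, and together with \eqref{eq:moufang} it yields
\begin{align*}
(X^2Y)Z&=X(Y(XZ))=X((XZ)Y),\\
X^2(YZ)&=X(X(YZ))=X(X(ZY)).
\end{align*}
Subtracting, we find
\[
(X^2,Y,Z)=X\cdot(X,Z,Y).
\]
Suppose that $C_h\neq0$, and let $t=C(a)$ with $a\in\m$. Since $(X,Z,Y)=\tau_{23}\circ C_h$, the rules \eqref{eq:square} and \eqref{eq:primitive} give $Q_1t=\tau_{23}t$. The involution $\tau_{23}$ commutes with $Q_1$, so $Q_1^2t=t$. But $Q^2$ acts on $V_r$ as $4^r$, and hence $t\in1\otimes U\otimes U$. The counit axiom gives $(\epsilon\otimes\Id\otimes\Id)C_h=\Delta_h-\Delta_h=0$, so $t=0$. Thus $C(\m)=0$, contrary to Lemma~\ref{lem:leading}.
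\end{proof}

\begin{theorem}[P\'erez-Izquierdo and Shestakov]\label{thm:main}
If a bialgebra deformation of $U(\M(\alpha,\beta,\gamma))$ satisfies the left and right co-Moufang identities, then its coproduct is cocommutative and coassociative.
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm:cocommutative} and Lemma~\ref{lem:coassociative}.
\end{proof}

This completes the main proof. The two further results announced in the introduction rest on the next lemma, which does not assume cocommutativity. Its proof carries over to $\A$, and to any Malcev algebra, ideas from Lemmas 3.1, 3.2 and Theorem 3.7 of \cite{PS15}. For $a\in\m$ let $\m_a=\{b\in\m\mid[a,b]=0\}$.

\begin{lemma}\label{lem:centralizer}
Let $C_h\neq0$ and $a\in\m$. The left co-Moufang identity implies $C(a)\in(\m_a\wedge\m_a)\otimes U$, and the right one implies $C(a)\in U\otimes(\m_a\wedge\m_a)$.
\end{lemma}
\begin{proof}
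Assume the left identity. By Lemma~\ref{lem:basic} and \eqref{eq:moufang},
\[
(X^2,Y,Z)=(X,XY,Z)+X\cdot(X,Y,Z),\qquad (X,YX,Z)=-X\cdot(Y,X,Z).
\]
The difference $(X,XY,Z)-(X,YX,Z)$ is $C_h$ followed by the map
\[
x\otimes y\otimes z\mapsto X(x)\bullet[X,Y](y)\bullet Z(z),
\]
where no brackets are needed because only $Z(z)$ involves the third factor. As $[X,Y]\in h\A$, this difference lies in $h^{n+1}\A$. Writing $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$ and taking coefficients of $h^n$, we get
\begin{equation}\label{eq:general}
Q_1C(x)=\sum(x_{(1)}\otimes1\otimes1)\bigl(C(x_{(2)})-\tau_{12}C(x_{(2)})\bigr)\qquad(x\in U).
\end{equation}

For $x=a$ and $t=C(a)$ this reads $Q_1t=t-\tau_{12}t$. Applying $\tau_{12}$ to this equation gives $Q_2\tau_{12}t=-Q_1t$, so applying $Q_2$ to it gives $Q_1Q_2t=Q_1t+Q_2t$. Since $2^{r+s}=2^r+2^s$ only for $r=s=1$, we have $t\in\m\otimes\m\otimes U$. Then $Q_1t=2t$, whence $\tau_{12}t=-t$.

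Now take $x=a^2$ and put $P(y)=ay+ya$. By Lemma~\ref{lem:leading}, $C(a^2)=(P_1+P_2+P_3)t$, which is also skew-symmetric under $\tau_{12}$. Since $P(\m)\subseteq V_2$, equation \eqref{eq:general} becomes
\[
2C(a^2)+2P_1t=2C(a^2)+4(a\otimes1\otimes1)t.
\]
This says that $(\ad_a)_1t=0$, and skew-symmetry gives $t\in(\m_a\wedge\m_a)\otimes U$.

For the right identity, reverse both the product and the coproduct. This preserves (U1)--(U3), with the bracket of $\m$ negated, and replaces $\A$ by its opposite algebra. It therefore interchanges the two identities \eqref{eq:moufang}, up to exchanging $X$ and $Z$, and replaces $C$ by $-\tau_{13}C$. The first case now applies.
\end{proof}

\begin{theorem}
The conclusion of Theorem~\ref{thm:main} holds if only one of the two co-Moufang identities is assumed.
\end{theorem}
\begin{proof}
For $i\neq0$ we have $\M_{e_i}=ke_i$, so $\M_{e_i}\wedge\M_{e_i}=0$. If $C_h\ne0$, Lemma~\ref{lem:centralizer} gives $C(\M)=0$, contrary to Lemma~\ref{lem:leading}. Hence $\Delta_h$ is coassociative. It then satisfies both co-Moufang identities, and Theorem~\ref{thm:cocommutative} applies.
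\end{proof}

\begin{theorem}\label{thm:lie}
Let $\g$ be a Lie algebra, of any dimension, with $[\g,\g]=\g$. If a bialgebra deformation of $U(\g)$ satisfies both co-Moufang identities, then it is coassociative.
\end{theorem}
\begin{proof}
Suppose that $C_h\ne0$. The formula $\rho_a(w)=[\Delta^{(2)}(a),w]$ defines a representation of $\g$ on the associative algebra $U(\g)^{\otimes3}$. By Lemma~\ref{lem:centralizer} we have $C(a)\in\g_a^{\otimes3}$, so $\rho_aC(a)=0$ for all $a\in\g$. Lemma~\ref{lem:leading} and the linearization of this equality give
\[
C([a,b])=\rho_aC(b)-\rho_bC(a)=2\rho_aC(b).
\]
In other words, $C\ad_a=2\rho_aC$ on $\g$. Consequently
\[
C\ad_{[a,b]}=C[\ad_a,\ad_b]=4[\rho_a,\rho_b]C=4\rho_{[a,b]}C=2C\ad_{[a,b]}.
\]
So $C$ vanishes on $[[\g,\g],\g]=\g$, contrary to Lemma~\ref{lem:leading}.
\end{proof}

By the classification recalled in the introduction, Theorems~\ref{thm:main} and~\ref{thm:lie} together recover the coassociativity statement of \cite{PS15} for every finite-dimensional central simple Malcev algebra.

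\end{document}
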